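\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbb F}
\newcommand{\fb}{\overline{\mathbb F}_q}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[A decomposition theorem for permutation polynomials]{A Decomposition Theorem for Permutation Polynomials of $\f_{q^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite field, monodromy group, permutation polynomial, rational function}

\begin{abstract}
Hou and Pallozzi Lavorante determined the permutation polynomials $X^rh(X^{q-1})$ of $\f_{q^2}$ for which $g(x)=x^rh(x)^{q-1}$ is a monomial function on each coset of the subgroup of index $d$ in $\mu_{q+1}$. We replace the monomials by arbitrary rational functions of degree at most $n$, composed with arbitrary monomials. For $q\ge 4n^4d^4$, we prove that every such permutation $g$ is a piecewise monomial permutation followed by a piecewise rational one whose number of pieces divides $2\lcm(1,\dots,n)$. In the tame case, for instance in characteristic greater than $n$, the number of pieces divides an absolute constant. If $d$ has no small prime factor, one piece suffices, and an algorithm produces all the corresponding permutation polynomials. Examples show that one piece does not suffice for $d=2,3,4$.
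\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. By a {\em permutation polynomial} (PP) of a finite field we mean a polynomial that acts bijectively on it. Write $U=\mu_{q+1}$ for the group of $(q+1)$th roots of unity in $\f_{q^2}$, and $U^e=\{x^e:x\in U\}$. Given $r\ge1$ and $h\in\f_{q^2}[X]$ with $\deg h\le q$, put
\[
f(X)=X^rh(X^{q-1}),\qquad g(x)=x^rh(x)^{q-1}\quad(x\in U).
\]
By a standard criterion \cite{PL,Wang,Z09}, $f$ is a PP of $\f_{q^2}$ exactly when $\gcd(r,q-1)=1$ and $g$ permutes $U$.

Fix a factorization $q+1=dm$ and an element $\epsilon\in U$ of order $d$. The cosets of $U^d$ are
\[
A_k=\{x\in U:x^m=\epsilon^k\},\qquad k\in\mathbb Z/d\mathbb Z.
\]
Many PPs have been found by making $g$ a monomial function on each $A_k$; see \cite{KZ,QY,ZYY}. Let $\mathcal M_d$ be the group of permutations of $U$ of this kind. Its elements are easy to list.

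\begin{thm}[{\cite[Theorem 1.1]{HPL}}]\label{T1.1}
Let $e_k\in\mathbb Z$ and $\lambda_k\in A_{\pi(k)}$. The map given by $\lambda_kx^{e_k}$ on $A_k$ belongs to $\mathcal M_d$ if and only if every $e_k$ is prime to $m$ and $k\mapsto\pi(k)+e_kk$ is a bijection of $\mathbb Z/d\mathbb Z$.
\end{thm}

The main theorem of Hou and Pallozzi Lavorante \cite[Theorem 2.3]{HPL} determines all PPs $f$ with $g\in\mathcal M_d$. Zheng et al.\ \cite{ZZZZW} later studied many-to-one maps, again with monomial pieces.

Our aim is to remove the assumption that the pieces are monomials. We say that $g$ has {\em type $(n,s)$} if there are $F_1,\dots,F_s\in\f_{q^2}(X)$ of degree at most $n$ such that for every $k$,
\begin{equation}\label{1.1}
g(x)=F_{j(k)}(\lambda_kx^{e_k})\quad\text{for all}\ x\in A_k,
\end{equation}
where $1\le j(k)\le s$, $\lambda_k\in U$ and $e_k\in\mathbb Z$. The exponents $e_k$ are unrestricted, and $s=d$ allows unrelated functions on different cosets. The setting of \cite{HPL} is $s=1$, $F_1=X$.

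For $s=d$, this is only a condition on degrees. Indeed, suppose that $h$ has no root in $U$ and $h\equiv X^{s_k}L_k\pmod{X^m-\epsilon^k}$, where $\deg L_k=t_k$. Then $g$ has type $(n,d)$ with $n=\max_k(t_k+|r_k|)$, for any integers $r_k\equiv r-2s_k-t_k\pmod m$.

Let $q\ge4n^4d^4$. We prove that every permutation $g$ of type $(n,s)$ factors as
\begin{equation}\label{1.2}
g=g_1\circ g_0,\qquad g_0\in\mathcal M_d,\quad g_1\in\mathcal R_n(d_0),
\end{equation}
where $\mathcal R_n(d_0)$ is the set of permutations of $U$ given on each coset of $U^{d_0}$ by a rational function of degree at most $n$, and $d_0$ is a small divisor of $d$:
\begin{itemize}
\item one can always take $d_0\mid2\lcm(1,\dots,n)$ (Theorem~\ref{main});
\item if the $F_j$ are tamely ramified, e.g., if $p>n$, one can take $d_0\mid N$, where $N$ is independent of $q$, $d$ and $n$ (Theorem~\ref{tame}).
\end{itemize}
For bounded $n$ and $s$, the first statement needs only $m\gg\sqrt q$. If $d$ has no small prime factor, then $d_0=1$, so $g$ is a permutation from \cite{HPL} followed by a single rational function.

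Section 2 contains the first result, together with the resulting algorithm and an enumeration. Its only deep ingredient is the Weil bound. Section 3 contains the second result, which also uses a theorem of Neftin and Zieve \cite{NZ}, and through it the classification of finite simple groups. The examples in Section 4 show that $2\lcm(1,\dots,n)$ is optimal for $n=2,3$, that $12\mid N$, and that some lower bound on $m$ is needed. We do not compute $N$, and we do not list the elements of $\mathcal R_n(d_0)$.

\medskip
\noindent{\bf Remark.} The construction of PPs of $\f_{q^2}$ from one rational function permuting $\mathbb P^1(\f_q)$ is due to Zieve \cite{Z13}; see \cite{DZ,GMS} for such functions. The study of permutations through the curves $E(x)=F(y)$ and their monodromy groups is classical \cite{Cohen,GMS}. Lemma~\ref{L3.2} is in the spirit of the ``large kernel'' theorems for compositions of polynomials \cite{BKN,KNR}, although we do not use those results.

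\section{The Decomposition}

Fix a M\"obius transformation $\theta=(X-\beta)/(X-\beta^q)$ with $\beta\in\f_{q^2}\setminus\f_q$. It carries the Frobenius map of $\mathbb P^1$ to $\Phi:x\mapsto x^{-q}$. We always give $\mathbb P^1$ the $\f_q$-structure with Frobenius map $\Phi$, so that its set of rational points is $U$. Call a nonconstant $E\in\f_{q^2}(X)$ {\em unitary} if it commutes with $\Phi$. Equivalently, $E(X)\bar E(1/X)=1$, where $\bar E$ has the $q$th powers of the coefficients of $E$. Such a function has the same ramification index at $0$ and $\infty$.

Call $E$ {\em reduced} if it is unitary and is not a function of $X^a$ for any $a>1$. Reduced functions are separable, and every unitary function is $E(X^a)$ with $E$ reduced. Let
\[
\mathcal D=\{\lambda X^{\pm1}:\lambda\in U\},\qquad\Gamma_E=\{\gamma\in\mathcal D:E\circ\gamma=E\}.
\]
We call $E$ and $F$ {\em equivalent} if $F=E\circ\gamma$ for some $\gamma\in\mathcal D$.

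\subsection{The curves $E(x)=F(y)$}
Let $E,F$ be reduced of degree at most $n$. The equation $E(x)=F(y)$ defines a curve $\mathcal C(E,F)\subset\mathbb P^1\times\mathbb P^1$ with no multiple, horizontal or vertical component. By a {\em component} $C$ we mean the normalization of an irreducible component over $\fb$. It is {\em stable} if it is defined over $\f_q$, and {\em toric} if $x^ay^b$ is constant on $C$ for some $(a,b)\ne(0,0)$.

\begin{lem}\label{L2.1}
\begin{itemize}
\item[(i)] The toric components of $\mathcal C(E,F)$ are the curves $x=\gamma(y)$ with $\gamma\in\mathcal D$ and $F=E\circ\gamma$. The group $\Gamma_E$ is $\{X\}$ or of the form $\{X,c/X\}$.
\item[(ii)] If $m>2n^2$ and $E(x)=F(\lambda x^e)$ on some $A_k$, where $\lambda\in U$ and $e\in\mathbb Z$, then $E$ and $F$ are equivalent.
\end{itemize}
\end{lem}

\begin{proof}
(i) A toric component has a parametrization $(\lambda T^b,T^a)$ with $a>0$, $b\ne0$ and $\gcd(a,b)=1$. The function $E(\lambda T^b)=F(T^a)$ lies in $\fb(T^a)\cap\fb(T^b)=\fb(T^{ab})$, so $a=|b|=1$. Applying $\Phi$ gives $E(\lambda X)=E(\lambda^{-q}X)$. A reduced function is not invariant under $X\mapsto\xi X$ for any $\xi\ne1$. Hence $\lambda\in U$, and the claim on $\Gamma_E$ follows as well.

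(ii) Let $G(X,Y)$ be the numerator of $E(X)-F(Y)$. Group its terms $X^iY^j$ according to $i+ej\bmod m$. By the independence of the characters of $A_0$, each group vanishes at $(x,\lambda x^e)$ for $x\in A_k$. The lattice $i+ej\equiv0\pmod m$ has index $m>2n^2$, so its vectors in $[-n,n]^2$ are multiples of one lattice vector $(a,b)\ne(0,0)$. Each group is therefore a monomial times a polynomial in $X^aY^b$. Since $x^a(\lambda x^e)^b$ has a constant value $c$ on $A_k$, the Laurent polynomial $X^aY^b-c$ divides $G$. Now apply (i).
\end{proof}

Let $\mathcal X$ be the group of complex characters of $U/A_0$, and let $\chi$ be a generator. The cover $X^d$ is Galois over $\f_q$ with group $\mu_d$, because $\epsilon X$ is unitary. If $u^d=x\in U$, then $\Phi(u)=x^{-m}u$. Thus each $\psi\in\mathcal X$ is a Galois character, tame and unramified outside $\{0,\infty\}$, whose value at the Frobenius element of $x\in U$ is $\psi(x)$. For a stable component $C$, put
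\[
\Lambda_C=\{(\chi^a,\chi^b):x^ay^b\ \text{is a $d$th power in}\ \fb(C)\}.
\]
This is the group of pairs $(\psi,\eta)$ for which the Galois character $\psi(x)\eta(y)$ of $\f_q(C)$ is geometrically trivial. For such a pair, the character has the same value $\omega_C(\psi,\eta)$ at all elements that induce the Frobenius automorphism on $\fb$. Call $(x_0,y_0)\in U\times U$ {\em admissible} for $C$ if $\psi(x_0)\eta(y_0)=\omega_C(\psi,\eta)$ for all $(\psi,\eta)\in\Lambda_C$. The image of any rational point of $C$ is admissible.

Let $a_C,b_C$ be the degrees of $x,y$ on $C$, let $\mathfrak g_C\le(a_C-1)(b_C-1)$ be the genus, and put
\[
w_C=2\mathfrak g_C-2+2a_C+2b_C\le2a_Cb_C.
\]
The conductor of $\psi(x)\eta(y)$ has degree at most $2a_C+2b_C$. So for stable $C$, the Weil bound \cite[Chapter 9]{Rosen} gives
\begin{equation}\label{2.1}
\Bigl|\sum_{P\in C(\f_q)}\psi(x(P))\eta(y(P))\Bigr|\le w_C\sqrt q\qquad\text{if}\ (\psi,\eta)\notin\Lambda_C.
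\end{equation}
Let $\delta$ be the sum of the $\delta$-invariants of the singular points of $\mathcal C(E,F)$. By the adjunction formula, with the sum over all components,
\begin{equation}\label{2.2}
2\delta+\sum_Cw_C=2\deg E\deg F\le2n^2.
\end{equation}
A rational point with one branch has one rational point above it, and a point with $\nu$ branches has $\delta$-invariant at least $\nu-1$. Hence for any complex function $\phi$ on $U\times U$,
\begin{equation}\label{2.3}
\Bigl|\sum_{\substack{x,y\in U\\E(x)=F(y)}}\phi(x,y)-\sum_{C\ \text{stable}}\ \sum_{P\in C(\f_q)}\phi(x(P),y(P))\Bigr|\le\delta\max|\phi|.
\end{equation}

\begin{lem}\label{L2.2}
Let $L=\lcm(1,\dots,n)$. If $C$ is stable and not toric, then $\psi^L=1$ for all $(\psi,\eta)\in\Lambda_C$.
\end{lem}

\begin{proof}
For $P\in C$, let $\nu_P$ be the ramification index at $P$ of the function $E(x)=F(y)$. The corresponding local extension is a compositum of two separable extensions, whose degrees $e_1,e_2$ are the ramification indices of $E$ at $x(P)$ and of $F$ at $y(P)$. The group of its Galois closure embeds in $\Sym(e_1)\times\Sym(e_2)$ and is cyclic modulo a normal $p$-subgroup. Therefore
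\begin{equation}\label{2.4}
\text{the prime-to-$p$ part of $\nu_P$ divides}\ \lcm(1,\dots,\max\{e_1,e_2\}).
\end{equation}
Let $L^*=Lp^w$ with $w$ large, so that every $\nu_P$ divides $L^*$.

Let $e,e'$ be the ramification indices of $E,F$ at $0$, hence also at $\infty$. Then $e\,v_P(x)=\alpha_P\nu_P$ and $e'v_P(y)=\beta_P\nu_P$ with $\alpha_P,\beta_P\in\{0,\pm1\}$. Write $(\psi,\eta)=(\chi^a,\chi^b)$. Multiplying $av_P(x)+bv_P(y)\equiv0\pmod d$ by $L^*/\nu_P$ gives
\begin{equation}\label{2.5}
\alpha_P\frac{aL^*}e+\beta_P\frac{bL^*}{e'}\equiv0\pmod d.
\end{equation}
Since $p\nmid d$, it is enough to show that $d\mid aL^*/e$. If exactly one of $\alpha_P,\beta_P$ vanishes for some $P$, this follows from \eqref{2.5} at $P$ and at a zero of $x$.

Otherwise the divisors of $x$ and $y$ have the same support. As $C$ is not toric, they are not proportional, so $\alpha_P\beta_P$ takes both values $\pm1$. Using $\Phi$, we get $E(0)=F(0)=E(\infty)=F(\infty)$, whence $e,e'\le n/2$. By \eqref{2.4}, $\nu_P\mid L^*/2$ on the support, so \eqref{2.5} holds there with $L^*/2$ in place of $L^*$. Thus $aL^*/(2e)\pm bL^*/(2e')\equiv0\pmod d$ for both signs, and we add the two congruences.
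\end{proof}

\subsection{The main theorem}\label{S2.2}
Let $g$ be a permutation of $U$ of type $(n,s)$, and let $m>2n^2$. In \eqref{1.1}, each $\lambda_kx^{e_k}$ maps $A_k$ bijectively onto a coset of $A_0$. So every $F_j$ that occurs maps more than $2n$ points of $U$ injectively into $U$, and is therefore unitary. After absorbing monomials into $\lambda_kx^{e_k}$, we may replace the $F_j$ by at most $s$ pairwise inequivalent reduced functions $E_j$. Let $B_j$ be the union of the cosets $\{\lambda_kx^{e_k}:x\in A_k\}$ with $j(k)=j$. Then
\begin{equation}\label{2.6}
U=\bigsqcup_jE_j(B_j),\qquad E_j\ \text{is injective on}\ B_j.
\end{equation}
Write $\Gamma_j=\Gamma_{E_j}$ and $\hat B_j=\bigcup_{\gamma\in\Gamma_j}\gamma(B_j)$. This union is disjoint. Indeed, for $\gamma=c/X$, the set $B_j\cap\gamma(B_j)$ is a union of cosets of size $m>2$ and consists of fixed points of $\gamma$.

Both of our theorems rest on the next lemma.

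\begin{lem}\label{L2.3}
Let $L$ be a positive integer with the following property.
\begin{itemize}
\item[($*$)] If a stable nontoric component $C$ of some $\mathcal C(E_i,E_j)$ has a rational point with $y\in\hat B_j$, then $\psi^L=1$ for all $(\psi,\eta)\in\Lambda_C$.
\end{itemize}
Put $d_0=\gcd(d,2L)$, or $d_0=\gcd(d,L)$ if $n=1$. If $m>2n^2\min\{d,s+d_0\}\sqrt q$, then $g$ has a decomposition \eqref{1.2}.
\end{lem}

\begin{proof}
We first show that $\hat B_jU^L=\hat B_j$ for all $j$. Let $u_j$ be the indicator function of $\hat B_j$ divided by $|\Gamma_j|$. Then
\[
u_j=\sum_{\eta\in\mathcal X}c_j(\eta)\eta,\qquad c_j(\eta)=\frac{z_j(\eta)}{d\,|\Gamma_j|},\qquad z_j(\eta)=\sum_{A_k\subset\hat B_j}\bar\eta(A_k).
\]
We must show that $z_j(\eta)=0$ whenever $\eta^L\ne1$. Suppose not, and let $z=|z_i(\psi)|$ be the largest absolute value among these numbers. They form a Galois-stable set of algebraic integers, so $z\ge1$. For every $\eta$ we have $\sum_j|c_j(\eta)|\le\sum_jc_j(1)=1$. At most $d_0$ characters satisfy $\eta^L=1$, and $|c_j(\eta)|\le z/d$ for the others. Hence
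\begin{equation}\label{2.7}
\sum_{j,\eta}|c_j(\eta)|\le\min\{d,d_0+sz\}\le z\min\{d,s+d_0\}.
\end{equation}

By \eqref{2.6}, for each $x\in U$ the sum of $u_j(y)$ over all $j$ and all $y\in U$ with $E_j(y)=E_i(x)$ equals $1$. Therefore
\[
\sum_j\ \sum_{\substack{x,y\in U\\E_i(x)=E_j(y)}}\bar\psi(x)u_j(y)=0.
\]
Apply \eqref{2.3} to each inner sum. By Lemma~\ref{L2.1}, toric components occur only for $j=i$, and together they contribute $\sum_{x\in\hat B_i}\bar\psi(x)=mz_i(\psi)$. A stable nontoric component contributes $0$ if it has no rational point with $y\in\hat B_j$. Otherwise, by ($*$) and \eqref{2.1}, its contribution has absolute value at most $w_C\sqrt q\sum_\eta|c_j(\eta)|$. Since $\max u_j\le\sum_\eta|c_j(\eta)|$, \eqref{2.2} yields
\[
mz\le2n^2\sqrt q\sum_{j,\eta}|c_j(\eta)|.
\]
With \eqref{2.7}, this contradicts the hypothesis on $m$.

So $\hat B_jU^L=\hat B_j$; in particular, $\hat B_j$ is a union of cosets of $U^{d_0}$. If $\Gamma_j$ is trivial, put $B_j'=B_j$. Suppose that $\Gamma_j=\{X,c/X\}$, so that $n\ge2$. Then $c/X$ preserves no coset $xU^{d_0}\subset\hat B_j$. For otherwise $c\in(xy^L)^2U^d$ for some $y\in U$, and $c/X$ preserves $xy^LA_0\subset\hat B_j$, although $B_j$ is disjoint from its image. Thus $c/X$ pairs off the cosets of $U^{d_0}$ in $\hat B_j$. Let $B_j'$ consist of one coset from each pair.

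Every coset of $A_0$ in $B_j$ is moved into $B_j'$ by an element of $\Gamma_j$. After changing $\lambda_k$ and $e_k$ accordingly, we may assume that $B_j=B_j'$. There are then exactly $d_0$ pairs $(j,V)$ in which $V$ is a coset of $U^{d_0}$ contained in $B_j$. For each pair choose $\xi\in U$ so that the $d_0$ cosets $\xi V$ are distinct, and define $g_1(x)=E_j(x/\xi)$ on $\xi V$. By \eqref{2.6}, $g_1\in\mathcal R_n(d_0)$, and $g_1^{-1}\circ g$ is a monomial function on every $A_k$.
\end{proof}

Put $N_1=1$, and $N_n=2\lcm(1,\dots,n)$ for $n\ge2$.

\begin{thm}\label{main}
Let $g$ have type $(n,s)$ and let $d_0=\gcd(d,N_n)$. Assume that $s=1$ or
\[
m>2n^2\min\{d,s+d_0\}\sqrt q;
\]
this inequality holds whenever $q\ge4n^4d^4$. Then $X^rh(X^{q-1})$ is a PP of $\f_{q^2}$ if and only if $\gcd(r,q-1)=1$ and $g=g_1\circ g_0$ with $g_0\in\mathcal M_d$ and $g_1\in\mathcal R_n(d_0)$.
\end{thm}

\begin{proof}
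Sufficiency is clear. Conversely, let $g$ permute $U$. If $s=1$, the map given by $\lambda_kx^{e_k}$ on $A_k$ is injective on $U$, and we take $g_1=F_1$. Otherwise apply Lemma~\ref{L2.3} with $L=\lcm(1,\dots,n)$; property ($*$) holds by Lemma~\ref{L2.2}.
\end{proof}

\begin{cor}\label{C2.5}
Let $g$ have type $(n,d)$, let $q\ge4n^4d^4$, and let every prime factor of $d$ exceed $n$. Then $X^rh(X^{q-1})$ is a PP of $\f_{q^2}$ if and only if the following conditions hold.
\begin{itemize}
\item[(i)] There are a rational function $E$ of degree at most $n$ permuting $U$, integers $e_k$ and elements $\lambda_k\in A_{\pi(k)}$ such that $g(x)=E(\lambda_kx^{e_k})$ on $A_k$ for all $k$.
\item[(ii)] $\gcd(r,q-1)=1$, and $\gcd(e_k,m)=1$ for all $k$.
\item[(iii)] $k\mapsto\pi(k)+e_kk$ is a bijection of $\mathbb Z/d\mathbb Z$.
\end{itemize}
In that case, if $g$ is a monomial function on one $A_k$, then it is so on all of them.
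\end{cor}

\begin{proof}
Here $d_0=1$, so Theorems~\ref{main} and \ref{T1.1} give the equivalence. We may take $E$ reduced. If $g$ is a monomial function on one coset, then $E\in\mathcal D$ by Lemma~\ref{L2.1}~(ii).
\end{proof}

For $n=1$ the condition on the prime factors of $d$ is vacuous. Combining the corollary with the transfer of \cite{Z13} and with interpolation gives an algorithm.

\begin{algo}\label{Algo}
Let $\gcd(r,q-1)=1$, $d\mid q+1$ and $n\ge1$.
\begin{description}
\item[Step 1] Choose $E_0\in\f_q(X)$ of degree at most $n$ that permutes $\f_q\cup\{\infty\}$, and put $E=\theta\circ E_0\circ\theta^{-1}$.
\item[Step 2] Choose $e_k$ and $\lambda_k$ as in Theorem~\ref{T1.1}, and put $g(x)=E(\lambda_kx^{e_k})$ on $A_k$.
\item[Step 3] For each $x\in U$, choose one of the $q-1$ elements $c_x\in\f_{q^2}$ with $c_x^{q-1}=x^{-r}g(x)$.
\item[Step 4] Put $h(X)=\sum_{i=0}^q\bigl(\sum_{x\in U}c_xx^{-i}\bigr)X^i$, so that $h(x)=c_x$ on $U$. Output $X^rh(X^{q-1})$.
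\end{description}
\end{algo}

The output is always a PP. Taking $E=X$ gives exactly the PPs of \cite{HPL}. Under the hypotheses of Corollary~\ref{C2.5} on $q$ and $d$, the algorithm gives all PPs for which $g$ has type $(n,d)$.

These PPs can be counted. The group $\mathcal M_d$ is a wreath product of order $d!\,(m\varphi(m))^d$; cf.\ \cite{BW}. By Lemma~\ref{L2.1}~(ii), two reduced functions $E$ give the same coset $E\circ\mathcal M_d$ if and only if they are equivalent. So under the same hypotheses, the number of polynomials $h$ for a given $r$ is
\[
t_n(q)\cdot d!\,(m\varphi(m))^d\,(q-1)^{q+1},
\]
where $t_n(q)$ is the number of equivalence classes of reduced functions of degree at most $n$ that permute $U$. For instance, $t_1(q)=q(q-1)/2$. Without the factor $t_n(q)$, this is the number of PPs in \cite{HPL}, for all $q$ and $d$. In \cite[\S2]{HPL} that number is expressed as a sum whose terms are not all evaluated.

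\section{The Tame Case}

A rational function is {\em tame} if it is separable and none of its ramification indices is divisible by $p$. We now bound $d_0$ independently of $n$ for tame functions. Throughout this section we assume that
\begin{equation}\label{3.1}
m>2n^2d\sqrt q.
\end{equation}

We use the following form of \cite[Theorem 1.1]{NZ} and of the description of case (4) given after it. There is an absolute constant $c\ge60$ such that every tame indecomposable $R\in\fb(X)$ satisfies one of the following.
\begin{itemize}
\item[(M1)] $\deg R\le c$.
\item[(M2)] The monodromy group lies between $\Alt(t)^v$ and $\Sym(t)\wr\Sym(v)$ for some $t\ge8$ and $v\le2$, and $\deg R\le t^2$.
\item[(M3)] The monodromy group is solvable, and $R$ has the ramification of a power map, a Chebyshev polynomial or a factor of a Latt\`es map. In particular, each point is totally ramified or has ramification index at most $6$.
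\end{itemize}
In \cite{NZ} the ground field is $\mathbb C$. The statement carries over because the monodromy group of a tame cover of the line is generated by inertia generators, one for each branch point, with product $1$ \cite[XIII, Corollaire 2.12]{SGA}. By Riemann's existence theorem, some complex rational function then has the same monodromy group and ramification. Note that in (M2), every nontrivial normal subgroup has $\Alt(t)$ as a composition factor. Put
\[
b=c^2,\qquad D=2(b!)^3.
\]

\begin{lem}\label{L3.1}
Let $E,F$ be reduced of degree at most $n$, and let $C$ be a stable component of $\mathcal C(E,F)$. Let $V$ be a coset of a subgroup of index $\iota$ in $U\times U$ containing $A_0\times A_0$. If $V$ contains an admissible point, then at least $(q+1)/\iota-w_C\sqrt q$ rational points of $C$ lie over $V$. If $E=F$ and $C$ is not the diagonal, this number exceeds $4n$.
\end{lem}

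\begin{proof}
Expand the indicator function of $V$ in $\iota$ characters. By admissibility, each character in $\Lambda_C$ contributes $|C(\f_q)|/\iota$, where $|C(\f_q)|\ge q+1-w_C\sqrt q$. The others are bounded by \eqref{2.1}. In the last case $w_C\le2(n-1)^2$, while $(q+1)/\iota\ge m/d>2n^2\sqrt q$.
\end{proof}

Call $E$ {\em good} if it is reduced, tame, of degree at most $n$, and injective on some $A_k$. Let $\Pi$ be the absolute Galois group of the function field over $\f_q$ of the target line of $E$, and let $\Pi_0$ be the subgroup fixing $\fb$. The source line corresponds to a subgroup $H$ with $H\Pi_0=\Pi$, and each $\psi\in\mathcal X$ is a character of $H$. The representation $\Ind_H^\Pi\psi$ permutes lines indexed by $S=\Pi/H$. Let $\alpha_0\in S$ be the trivial coset. If $\sigma$ fixes $\alpha\in S$, we write $\sigma[\alpha]$ for its eigenvalue on that line. Thus $(\xi^{-1}\sigma\xi)[\alpha]=\sigma[\xi\alpha]$ whenever $\sigma$ fixes $\xi\alpha$.

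\begin{lem}\label{L3.2}
Let $E$ be good, let $\psi\in\mathcal X$ have order $o(\psi)>D$, and let $\rho=\Ind_H^\Pi\psi$. Let $Z\le P\le\rho(\Pi_0)$ be normal subgroups of $\rho(\Pi)$. If $Z$ consists of scalars and $P/Z$ is a direct power of a simple group $T$, possibly cyclic, then $P$ acts trivially on $S$.
\end{lem}

\begin{proof}
Let $G=\rho(\Pi_0)$, and let $J\supset Z$ be the stabilizer of $\alpha_0$ in $G$. Suppose that $P$ acts nontrivially, so that $P\not\subset J$. If $J\le M'<M\le G$ with $M'$ maximal in $M$, we call the permutation group induced by $M$ on $M/M'$ a {\em step}. By L\"uroth's theorem, it is the monodromy group of an indecomposable factor of $E$ over $\fb$, so one of (M1)--(M3) applies to it.

\medskip
{\bf Case 1.} Assume that $T$ is cyclic or $|T|\le c!$.

Choose $M\le JP$ in which $J$ is maximal. This step belongs to a right factor $R$ of $E$ and acts on $S_0=M\alpha_0$. The normal subgroup $P\cap M$ is transitive on $S_0$. If (M2) holds, then $\Alt(t)$ is a subquotient of $T$, so $t\le c$. Hence $\deg R\le b$ or (M3) holds.

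Since $E$ is reduced, $R$ is not totally ramified at both $0$ and $\infty$. By symmetry, assume that it is not totally ramified at $0$. The fiber over $R(0)$ then has at least two points, all of ramification index at most $b$.

Let $\gamma\in M$ generate an inertia group over $R(0)$. Its cycles on $S_0$ correspond to the points of this fiber. On a cycle of length $e$, the element $\gamma^e$ acts by the local monodromy of $\psi$ at the corresponding point. This is a root of unity $\zeta$ of order $o(\psi)$ at $0$, it is $\zeta^{-1}$ at $\infty$, and it is $1$ elsewhere. So $\kappa=\gamma^{b!}$ fixes $S_0$ pointwise, $\kappa[\alpha]\ne1$ for at most $2b$ points $\alpha\in S_0$, and
\begin{equation}\label{3.2}
\kappa[\alpha]/\kappa[\alpha']=\zeta^j\quad\text{for some}\ \alpha,\alpha'\in S_0\ \text{and}\ 0<j\le2\,b!.
\end{equation}

Let $\ell=|T|$ and $\xi\in P\cap M$. The commutator $\kappa_1=\kappa^{-1}\xi^{-1}\kappa\xi$ lies in $P$, and $\kappa_1[\alpha]=\kappa[\xi\alpha]/\kappa[\alpha]$ on $S_0$. Since $\kappa_1^\ell\in Z$, we have $\kappa[\xi\alpha]^\ell=\omega\,\kappa[\alpha]^\ell$ with $\omega$ independent of $\alpha$. Since $\xi^\ell\in Z$, we have $\omega^\ell=1$. Hence $\kappa[\alpha]^{\ell^2}$ is constant on $S_0$, and \eqref{3.2} gives $D<o(\psi)\le2\,b!\,\ell^2$. Thus $\ell>b!$, and $T$ is cyclic of prime order $\ell>6b$.

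Now $P\cap M$ acts on $S_0$ as a regular elementary abelian group. Choose $\xi$ in it acting nontrivially, so that all its cycles on $S_0$ have length $\ell$. The commutator of $\kappa_1$ and $\xi$ is scalar. So for $\alpha\in S_0$, the sequence $k_i=\kappa[\xi^i\alpha]$ has $k_{i+2}k_{i+1}^{-2}k_i$ independent of $i$. As $\ell>6b$, three consecutive terms equal $1$, and then all terms do. This contradicts \eqref{3.2}.

\medskip
{\bf Case 2.} Assume that $T$ is nonabelian and $|T|>c!$.

A step with $M=JP$ has a nontrivial power of $T$ as a normal subgroup. It must satisfy (M2), so $T=\Alt(t)$ with $t>c$. Moreover, (M1)--(M3) imply the following.
\begin{itemize}
\item[($\dagger$)] A step has degree at most $t^2$ if it has a normal subgroup that is a nontrivial power of $\Alt(t')$, where $5\le t'\le t$.
\end{itemize}

We work modulo $Z$ and write $P=T_1\times\dots\times T_u$, with $T_1=\Alt(t)$ not contained in $J$. For $M\le G$, let $\Delta(M)\subset\{1,\dots,t\}$ be a largest set with $\Alt(\Delta(M))\le M\cap T_1$, and put $\partial(M)=t-|\Delta(M)|$. If $\partial(M)\le4$, this set is unique, since two such alternating groups generate the alternating group of the union. It is then preserved by every element that normalizes $M$ and $T_1$. So the $M$-conjugates of $\Alt(\Delta(M))$ lie in distinct factors $T_i$, and their direct product $B(M)$ is normal in $M$.

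We claim that $\partial(J)\le2$. Let $P'$ be the product of the $J$-conjugates of $T_1$, so that $\partial(JP')=0$. If the claim fails, there is a step with $J\le M'<M\le JP'$ and $\partial(M)\le2<\partial(M')$. The group $B(M)$ acts nontrivially in this step, so $[M:M']\le t^2<\binom{t-2}3$ by ($\dagger$). For $t'\ge58$, a subgroup of $\Alt(t')$ of index less than $\binom{t'}3$ contains the pointwise stabilizer of a set of at most two points \cite[Theorem 5.2A]{DM}. Hence $\partial(M')\in\{3,4\}$.

Let $M''\supset M'$ be the normalizer of $B(M')$ in $JP'$. Then $M''\cap P'$ is a product of stabilizers of $\partial(M')$-element sets, one maximal subgroup in each factor of $P'$. A larger subgroup of $P'$ contains one of the factors, and $J$ permutes the factors transitively. So $M''$ is maximal in $JP'$. Its index is at least $\binom t3>t^2$, contrary to ($\dagger$). This proves the claim. Thus $\Delta=\Delta(J)$ omits one or two points.

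Now let $E$ be injective on $A_k$. Choose $\sigma\in H$ that induces the Frobenius automorphism on $\fb$ and satisfies $\chi(\sigma)=\chi(A_k)$. It normalizes $J$ and permutes the $T_i$. Let $\sigma^w$ be its least positive power normalizing $T_1$. This power acts on $T_1$ as some $\tau\in\Sym(t)$ preserving $\Delta$. Since $\Alt(\Delta)$ is perfect, each of its elements lifts to the commutator subgroup of $H\cap\Pi_0$. Multiplying $\sigma$ on the left by such a lift multiplies $\tau$ by that element and does not change $\chi(\sigma)$. So we may assume that $\tau$ has three cycles in $\Delta$ of the same length as a given cycle outside $\Delta$.

Let $Q_1\cong\Alt(4)$ be a subgroup of $T_1$ that commutes with $\tau$, permutes these four cycles naturally, and fixes all other points. Then
\[
Q=\Bigl\{\prod_{i=0}^{w-1}\sigma^i\xi\sigma^{-i}:\xi\in Q_1\Bigr\}\cong\Alt(4)
\]
is centralized by $\sigma$. It is not contained in $J$, because $Q_1$ does not preserve $\Delta$. Its subgroup of order $3$ arising from $Q_1\cap\Alt(\Delta)$ is contained in $J$. Hence $Q\alpha_0=\{\alpha_0,\alpha_1,\alpha_2,\alpha_3\}$ is a doubly transitive orbit of size $4$, which $\sigma$ fixes pointwise.

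From here on we compute in $\Pi$ and take eigenvalues in $\Ind_H^\Pi\chi$. Let $\xi,\xi'\in\Pi_0$ be lifts of elements of $Q$ with
\[
\xi(\alpha_0,\alpha_2)=(\alpha_1,\alpha_2),\qquad\xi'(\alpha_0,\alpha_1)=(\alpha_2,\alpha_0).
\]
The element $\kappa=\sigma^{-1}\xi^{-1}\sigma\xi\in\Pi_0$ acts trivially on $S$, with $\kappa[\alpha_2]=1$ and $\kappa[\alpha_0]=\sigma[\alpha_1]/\sigma[\alpha_0]$. So $\sigma'=\sigma\xi'^{-1}\kappa^{-1}\xi'$ induces the Frobenius automorphism on $\fb$, fixes $\alpha_0$ and $\alpha_1$, and satisfies
\[
\sigma'[\alpha_0]=\sigma'[\alpha_1]=\chi(A_k).
\]
The pair $(\alpha_0,\alpha_1)$ therefore defines a stable nondiagonal component $C$ of $\mathcal C(E,E)$. Evaluating $\omega_C$ at $\sigma'$ shows that the points of $A_k\times A_k$ are admissible for $C$. By Lemma~\ref{L3.1}, more than $4n$ rational points of $C$ lie over $A_k\times A_k$. At most $2n$ of them have $x=y$. This contradicts the injectivity of $E$ on $A_k$.
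\end{proof}

\begin{lem}\label{L3.3}
Let $E,F$ be good, let $C$ be a stable nontoric component of $\mathcal C(E,F)$, and let $(\psi,\eta)\in\Lambda_C$.
\begin{itemize}
\item[(i)] One of $\psi,\eta$ has order at most $D$.
\item[(ii)] If $E=F$, then both have order at most $D^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that both orders exceed $D$. Inside $\f_q(C)$, the function fields of the $x$-line and the $y$-line intersect in a rational function field, by L\"uroth's theorem. Take this as the function field of the target line. This replaces $E$ and $F$ by right factors, which are still good. The corresponding subgroups $H,H'$ now generate $\Pi$, and $\psi=\eta^{-1}$ on $H\cap H'\cap\Pi_0$.

Let $K$ be the kernel of the action of $\Pi_0$ on $\Pi/H\sqcup\Pi/H'$. The character $\psi|_K=\eta^{-1}|_K$ is invariant under $H$ and $H'$, hence under $\Pi$. So for $\rho=\Ind_H^\Pi\psi\oplus\Ind_{H'}^\Pi\eta^{-1}$, the group $Z=\rho(K)$ consists of scalars.

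Suppose that $\rho(\Pi_0)\ne Z$. Choose $P\le\rho(\Pi_0)$ such that $P/Z$ is a minimal normal subgroup of $\rho(\Pi)/Z$. Then $P/Z$ is a power of a simple group, and $P$ acts nontrivially on $\Pi/H$ or $\Pi/H'$. Projecting to that summand contradicts Lemma~\ref{L3.2}. Hence $\rho(\Pi_0)=Z$, so $E$ and $F$ have degree $1$. Then $C$ is the graph of a M\"obius transformation matching the ramification points $0,\infty$ of $\psi$ with those of $\eta$. So $C$ is toric, a contradiction.

(ii) By (i) and symmetry, let $o(\eta)\le D$. Put $\psi'=\psi^{o(\eta)}$, so that $(\psi',1)\in\Lambda_C$. Since $E=F$, the character $\psi'$ is trivial on the kernel of the action of $\Pi_0$ on $S$. Hence the image of $\Pi_0$ under $\Ind_H^\Pi\psi'$ acts faithfully on $S$. This image is nontrivial because $\deg E>1$, so it contains a minimal normal subgroup $P$ of the image of $\Pi$. Lemma~\ref{L3.2} with $Z=1$ now forces $o(\psi')\le D$.
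\end{proof}

\begin{thm}\label{tame}
There is an absolute constant $N$ with the following property. Let $g$ have type $(n,s)$ with $F_1,\dots,F_s$ tame, and assume \eqref{3.1}, which holds whenever $q\ge4n^4d^4$. Then $X^rh(X^{q-1})$ is a PP of $\f_{q^2}$ if and only if $\gcd(r,q-1)=1$ and $g=g_1\circ g_0$ with $g_0\in\mathcal M_d$ and $g_1\in\mathcal R_n(\gcd(d,N))$.
\end{thm}

\begin{proof}
Put $N'=(D^2)!$, $L=(4N'D)!$ and $N=2L$. Let $g$ permute $U$, and use the notation of Section~\ref{S2.2}. All $E_j$ are good. It suffices to verify property ($*$) of Lemma~\ref{L2.3}, which is trivial if $d<4$. So let $d\ge4$, and put $B_j^+=\hat B_jU^{N'}$.

We first show that
\begin{equation}\label{3.3}
\text{an unramified fiber of $E_j$ has at most two points in $B_j^+$}.
\end{equation}
Let $x_0,y_0\in B_j^+$ lie in such a fiber. Then $(x_0,y_0)$ is a smooth rational point of $\mathcal C(E_j,E_j)$, so it is a rational point of a stable component $C$. Suppose that $C$ is not toric. By Lemma~\ref{L3.3}~(ii), $\Lambda_C$ is trivial on $U^{N'}\times U^{N'}$, so $\hat B_j\times\hat B_j$ contains an admissible point. By Lemma~\ref{L3.1}, more than $4n$ rational points of $C$ lie over $\hat B_j\times\hat B_j$. By \eqref{2.6}, each of them satisfies $x=\gamma(y)$ for some $\gamma\in\Gamma_j$. But $|\Gamma_j|\le2$, and $x/\gamma(y)$ is a nonconstant function of degree at most $2n$ on $C$. This contradiction shows that $C$ is toric. So $x_0\in\Gamma_jy_0$, which proves \eqref{3.3}.

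Now let $C$ be a stable nontoric component of $\mathcal C(E_i,E_j)$ having a rational point with $y=y_0\in\hat B_j$, and let $(\psi,\eta)\in\Lambda_C$. We may assume that $o(\psi)>D$. Then $o(\eta)\le D$ by Lemma~\ref{L3.3}~(i), and for $\psi'=\psi^{o(\eta)}$ the function $\psi'(x)$ is constant on $C(\f_q)$.

Let $d'=\gcd(d,N')$. By Lemma~\ref{L3.1}, at least $(q+1)/d'-2n^2\sqrt q$ rational points of $C$ have $y\in y_0U^{d'}\subset B_j^+$. At most $2n^3$ points of $C$ lie over the branch points of $E_j$, since there are fewer than $2n$ of these and $E_j(y)$ has degree at most $n^2$ on $C$. The remaining points are determined by their coordinates. By \eqref{3.3}, at most two of them have the same $x$. Hence
\[
\frac{2(q+1)}{o(\psi')}\ge\frac{q+1}{d'}-2n^2\sqrt q-2n^3\ge\frac{q+1}{d'}-\frac{2(q+1)}{d^2}\ge\frac{q+1}{2d'},
\]
where we used \eqref{3.1} and $d\ge4$. So $o(\psi')\le4N'$ and $o(\psi)\le4N'D$, which proves ($*$).
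\end{proof}

In particular, for $p>n$, the condition on the prime factors of $d$ in Corollary~\ref{C2.5} can be replaced by $\gcd(d,N)=1$. The same is true for the completeness of Algorithm~\ref{Algo} and for the count that follows it.

\section{Examples}

Let $m>2n^2$. By Lemma~\ref{L2.1}~(ii), a permutation with a decomposition \eqref{1.2} involves at most $d_0$ inequivalent reduced functions of degree at most $n$. This gives lower bounds for $d_0$. Each permutation $g$ below yields PPs of $\f_{q^2}$ by Steps 3 and 4 of Algorithm~\ref{Algo}.

\begin{exmp}[$d=2$, $n=2$]
Let $q$ be odd and $a^{q+1}=-1$. The function $M=a(a+X)/(a-X)$ is unitary. Let $R$ be its square. Then $R(x)=R(y)$ only if $y=x$ or $y=a^2/x$, and $a^2\in A_1$. So $R$ permutes $A_0=U^2$. The map equal to $R$ on $A_0$ and to $X$ on $A_1$ is a permutation involving two inequivalent reduced functions.
\end{exmp}

\begin{exmp}[$d=3$, $n=3$]\label{E4.2}
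Let $q\equiv2\pmod3$, let $\omega\in\f_{q^2}$ have order $3$, and take $\theta=(X-\omega)/(X-\omega^2)$. Both
\[
E=\theta\circ X^3\circ\theta^{-1}\quad\text{and}\quad F=\theta\circ(1-X^3)\circ\theta^{-1}
\]
permute $U$. They are reduced, being unramified at $0$, and they are inequivalent, having different branch points. If $u^3+v^3=1$, then
\[
(u+v-\omega)^3=3(u+v)(u-\omega)(v-\omega),
\]
and likewise for $\omega^2$. Hence $\theta(u)\theta(v)=\theta(u+v)^3$. So $E(x)=F(y)$ with $x,y\in U$ implies $xy\in A_0$, and $E(A_0)=F(A_0)$. The map equal to $F$ on $A_0$ and to $E$ on $A_1\cup A_2$ is a permutation that requires $d_0=3$.
\end{exmp}

\begin{exmp}[$d=4$, $n=2$]\label{E4.3}
Let $q\equiv3\pmod4$, $W=-(X-1)^2/(4X)$, and
\[
V=\{w\in\f_q:\text{$w$ and $1-w$ are nonsquares}\}.
\]
If $x=u^2\in A_1$, then $u^q=-1/u$. The identities $4W(x)=-(u-u^{-1})^2$ and $4(1-W(x))=(u+u^{-1})^2$ show that $W(x)\in V$. Since $x^{-1}\in A_3$, the function $W$ is injective on $A_1$. Fix $t\in V$. The transformations
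\[
\sigma_0=X,\qquad\sigma_1=\frac tX,\qquad\sigma_2=\frac{X-t}{X-1},\qquad\sigma_3=\frac{t(X-1)}{X-t}
\]
form a group. For $w\in V$, the elements $\sigma_1(w)$ and $1-\sigma_2(w)=(t-1)/(w-1)$ are squares, while
\[
\frac{\sigma_3(w)}{1-\sigma_3(w)}=\frac{t(w-1)}{w(1-t)}
\]
is a nonsquare. So $\sigma_k(w)\notin V$ for $k\ne0$, and the four sets $\sigma_k(V)$ are disjoint. Choose $\lambda_k\in A_{1-k}$. Then
\[
g(x)=\theta\bigl(\sigma_k(W(\lambda_kx))\bigr),\qquad x\in A_k,
\]
permutes $U$. The reduced function $\theta\circ\sigma_k\circ W$ sends both $0$ and $\infty$ to $\theta(\sigma_k(\infty))$, and these four values are distinct. So the four functions are inequivalent, and $g$ requires $d_0=4$.
\end{exmp}

Examples~\ref{E4.2} and \ref{E4.3} exist for arbitrarily large primes $q$. Hence the values $N_2=4$ and $N_3=12$ in Theorem~\ref{main} are optimal, and the constant $N$ in Theorem~\ref{tame} must be a multiple of $12$.

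\begin{exmp}[Small cosets]
Let $q=Q^3$ with $Q\ge3$, and let $m=Q+1$. Choose $a\in\f_{Q^2}^*$ with $a^{Q+1}\ne1$. The function $(X+a)/(a^QX+1)$ is unitary, is not equivalent to $X$, and permutes $A_0=\mu_{Q+1}$. Extending it by the identity on the other cosets gives a permutation of type $(1,2)$ with no decomposition \eqref{1.2} for $d_0=N_1=1$. So for this type, the hypothesis $m>6\sqrt q$ of Theorem~\ref{main} cannot be weakened to $m>q^{1/3}$.
\end{exmp}

We have not been able to settle the following.

\begin{ques}
Can one take $N=12$ in Theorem~\ref{tame}? Is there an absolute bound for $d_0$ when wild ramification is allowed?
\end{ques}

\end{document}
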